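\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[On the classification of semicomplete quadratic vector fields]{On the classification of semicomplete\\ quadratic vector fields in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to birational equivalence, the quadratic homogeneous vector fields on~$\CC^3$ that have an isolated singularity and no multivalued solutions. They are of four kinds, integrated respectively by rational functions, by flows on commutative algebraic groups, by elliptic functions of a power of time, and by Schwarz's triangle functions. We also prove that the Painlev\'e test is sufficient for these vector fields: finitely many local conditions at the seven radial orbits force all solutions to be single-valued. The proofs interpret the three classical relations among the multipliers of a quadratic self-map of~$\PP^2$ as intersection numbers on an orbifold surface. As an application, we settle the three cases left open by Guillot and Ram\'{\i}rez.
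\end{abstract}

\maketitle

\section{Introduction}

Let~$X=\sum_i P_i\,\partial/\partial z_i$ be a vector field on~$\CC^3$ whose components are quadratic forms. It is \emph{semicomplete}~\cite{rebelo} if it has no multivalued solutions: whenever a solution can be continued analytically along a loop in the complex time line, it comes back to its initial value. \emph{Throughout the article we suppose that the origin is the only zero of~$X$}, that is, that $f=[P_1:P_2:P_3]$ is a holomorphic self-map of~$\PP^2$.

The classical way of detecting multivaluedness goes back to Kowalevski~\cite{kowalevski}. Every fixed point~$p$ of~$f$ gives a \emph{radial orbit} of~$X$, parametrized by a solution~$c/t$ with~$X(c)=-c$. Let
\[R=\sum_i z_i\frac{\partial}{\partial z_i},\qquad Y=X+R.\]
The vector field~$Y$ vanishes at~$c$. Its eigenvalues there are~$-1$ and the two eigenvalues $u,v$ of~$\mathbf{I}-Df|_p$, called the \emph{Kowalevski exponents} of the radial orbit. When no exponent vanishes there are seven radial orbits, and we have the relations
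\begin{equation}\label{eq:relations}
\sum_{i=1}^7\frac{1}{u_iv_i}=1,\qquad \sum_{i=1}^7\frac{u_i+v_i}{u_iv_i}=4,\qquad \sum_{i=1}^7\frac{(u_i+v_i)^2}{u_iv_i}=16
\end{equation}
(see~\cite{guillot-pointfixe} and~\cite[section~1]{GRa}). The exponents of a semicomplete vector field are nonzero integers~\cite{guillot-semi}. This has been the starting point for the following problem, a part of Painlev\'e's program~\cite[problem~4.1]{GRa}.

\begin{problem}\label{prob:classify}
Which quadratic homogeneous vector fields on~$\CC^3$ are semicomplete?
\end{problem}

The known approach is to solve the Diophantine system~(\ref{eq:relations}), to find the vector fields having these exponents, and to integrate them one by one. The solutions of~(\ref{eq:relations}) are grouped into \emph{families}, according to the least number of terms of the first sum that add up to~$1$. Guillot classified the divergence-free vector fields~\cite{guillot-semi} and those in the first two families~\cite{guillot-qc3}. Guillot and Ram\'{\i}rez~\cite{GRa} reduced those in the seventh family having an invariant plane to ten sets of exponents, and integrated the vector fields of seven of these. When a vector field is already known both to be semicomplete and to have an algebraic first integral, Guillot and Rebelo's theorem describes its level surfaces~\cite[theorem~B]{GRe}.

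As Guillot points out~\cite[section~1]{guillot-qc3}, there was no a priori description of the ways in which these vector fields may be semicomplete, nor any guarantee that one showing no evident obstruction could be integrated. This leads to a second question.

\begin{problem}\label{prob:test}
Are the obstructions located at the radial orbits the only obstructions to semicompleteness?
\end{problem}

We will answer both questions for all the families at once.

\subsection{Vector fields with an isolated singularity}
A radial orbit with nonzero integer exponents is a \emph{saddle} if~$uv<0$. Otherwise it is a \emph{node}, \emph{positive} or \emph{negative} according to the sign of its exponents. We say that~$X$ \emph{passes the Painlev\'e test} if
\begin{itemize}
\item all its Kowalevski exponents are nonzero integers, and
\item $Y$ is holomorphically linearizable at the point~$c$ of every node.
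\end{itemize}
The second condition is the usual absence of logarithms in the series solutions that begin with~$c/t$. It involves finitely many Taylor coefficients, and is automatic at the nodes where neither exponent divides the other (remark~\ref{rem:finite}). At the saddles, where there are infinitely many resonances, only integrality is required.

\begin{theorem}\label{thm:test}
A quadratic homogeneous vector field on~$\CC^3$ with an isolated singularity is semicomplete if and only if it passes the Painlev\'e test.
\end{theorem}

For~$n=3,4,6$, let~$Q_n$ be the quadratic homogeneous vector field on~$\CC^2$ whose three radial orbits have exponents $(3,3,3)$, $(2,4,4)$ and~$(2,3,6)$, respectively. It has a homogeneous first integral~$h_n$ of degree~$n$ and is integrated by elliptic functions.

\begin{theorem}\label{thm:class}
A quadratic homogeneous vector field~$X$ on~$\CC^3$ with an isolated singularity is semicomplete if and only if one of the following holds.
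\begin{enumerate}
\item All the solutions of~$X$ are rational functions.
\item $X$ has a homogeneous polynomial first integral~$g$ of degree at most~$12$, and $\{g=1\}$ is a Zariski-open subset of a smooth projective surface~$V$ to which~$X$ extends holomorphically and without zeros. Either the orbits in~$V$ are elliptic curves, or~$X$ is an invariant vector field on a commutative algebraic group that is open in~$V$. This group is an Abelian surface or an extension of an elliptic curve by~$\CC$ or~$\CC^*$.
\item For some~$n\in\{3,4,6\}$ and~$m\in\ZZ\setminus\{0,1\}$, $X$ is birationally equivalent to
\begin{equation}\label{eq:power}
x'=-x^2,\qquad w'=Q_n(w)+(m-1)xw,\qquad (x,w)\in\CC\times\CC^2.
\end{equation}
Up to a translation of time, the general solution of this system is $x=1/t$, $w=mt^{m-1}\phi(t^m)$, with~$\phi$ a solution of~$Q_n$.
\item For some cocompact Fuchsian triangle group~$\Gamma$, with quotient map $J\colon\HH\to\HH/\Gamma=\PP^1$, $X$ is birationally equivalent to the third-order Schwarzian equation whose solutions are the functions~$J\circ\gamma$, $\gamma\in\mathrm{PSL}(2,\CC)$.
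\end{enumerate}
\end{theorem}

The equations in the last item are birationally equivalent to the hyperbolic vector fields of Halphen~\cite{halphen,guillot-halphen}. All four kinds occur: the third is represented by~(\ref{eq:power}) itself, and there are examples of the others in~\cite{guillot-qc3}. The classification is a birational one. We do not list the linear equivalence classes within each kind, and we do not treat non-isolated singularities.

Guillot suggested that semicomplete polynomial vector fields on~$\CC^3$ without an algebraic first integral might all be of Halphen type~\cite[section~1]{guillot-qc3}. We obtain this for the class at hand.

\begin{corollary}\label{cor:integrals}
Let~$X$ pass the Painlev\'e test. If~$X$ has no rational first integral, it is birationally equivalent to one of Halphen's vector fields. If~$X$ has no negative node, it has a polynomial first integral and its general solution is meromorphic on~$\CC$.
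\end{corollary}

\subsection{An application to the seventh family}
The vector fields with data~8, 9 and~10 in~\cite[table~1]{GRa} were expected to be semicomplete, and a geometric description was conjectured for the last two sets of data. We will prove the following in section~\ref{sec:application}.

\begin{theorem}\label{thm:seventh}
The vector fields with an invariant plane realizing any of the ten sets of exponents of~\cite[table~1]{GRa} are semicomplete. For data~8, 9 and~10, they restrict on a generic level set of a first integral to a constant vector field on a Zariski-open subset of~$E\times E$. Here $E=\CC/\ZZ[\sqrt{-2}]$ for data~8, and $E=\CC/\ZZ[e^{2\pi i/3}]$ for data~9 and~10.
\end{theorem}

The idea behind theorems~\ref{thm:test} and~\ref{thm:class} is the following. Once the nodes of the foliation induced by~$X$ on~$\PP^2$ are blown up with the right weights, the first relation in~(\ref{eq:relations}) says that the self-intersection of its canonical class is the sum of~$1/(u_iv_i)$ over the saddles. This class cannot be nef while a saddle remains. Unless the solutions are rational, the saddles can then be removed one at a time, leaving a nonsingular foliation on an orbifold.

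Completing phase space along Laurent solutions is an idea found in Adler and van Moerbeke's work~\cite{AvM}. The contractions that we use are an orbifold form of those in McQuillan's theory~\cite{mcquillan,brunella}. Regarding time as a geometric structure along the leaves comes from~\cite{guillot-semi,GRe}. Deroin and Guillot have proved index theorems for such structures, classified them for nonsingular foliations on smooth surfaces~\cite{DG1}, and studied their uniformizability~\cite{DG2}.

\section{Proofs}

\subsection{Radial orbits}\label{sec:radial}
We have~$[Y,X]=[R,X]=X$. If~$z(t)$ is a solution of~$X$, then $e^sz(e^s)$ is a solution of~$Y$. Thus, if~$\varphi_s$ is the flow of~$Y$, the germ of~$\varphi_{2\pi i}$ at~$c$ is the monodromy along~$|t|=1$ of the solutions close to~$c/t$. We say that the radial orbit is \emph{periodic} if this germ is the identity. This is so if~$X$ is semicomplete, and also if~$Y$ is linearizable at~$c$ with integer eigenvalues. The following lemma is a form of the argument in~\cite[section~2.1]{guillot-semi}.

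\begin{lemma}\label{lem:normal}
A periodic radial orbit has nonzero integer exponents, and there are coordinates~$(\tau,a,b)$ near~$c=(1,0,0)$ in which
\begin{equation}\label{eq:normal}
X=\partial_\tau,\qquad R=-\tau\,\partial_\tau+ua\,\partial_a+vb\,\partial_b.
\end{equation}
\end{lemma}

\begin{proof}
The linear part of~$Y$ is diagonalizable with integer eigenvalues, and~$X(c)$ is an eigenvector for~$-1$. Choose coordinates~$(\tau_0,a_0,b_0)$ centered at~$c$ such that $X=\partial_{\tau_0}$ and whose differentials at~$c$ are eigenvectors for~$-1,u,v$. For a germ of function~$\psi$, let
\[\psi^{(j)}=\frac{1}{2\pi}\int_0^{2\pi}e^{-ij\theta}\,\psi\circ\varphi_{i\theta}\,d\theta.\]
Then~$Y\psi^{(j)}=j\psi^{(j)}$ and~$X\psi^{(j)}=(X\psi)^{(j+1)}$. The functions $\tau=1+\tau_0^{(-1)}$, $a=a_0^{(u)}$ and~$b=b_0^{(v)}$ give~(\ref{eq:normal}). If an exponent vanished, $Y$ would have a curve of zeros and~$f$ a curve of fixed points. This is impossible, since~$f^*\mathcal{O}(1)=\mathcal{O}(2)$.
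\end{proof}

In these coordinates~$Y$ is linear. Hence \emph{a semicomplete vector field passes the Painlev\'e test}. By homogeneity, the coordinates identify a $\CC^*$-invariant neighborhood of the radial orbit with
\begin{equation}\label{eq:U}
U=\{(\tau,a,b)\in\CC^*\times\CC^2 : |\tau^ua|<\epsilon,\ |\tau^vb|<\epsilon\}.
\end{equation}
On~$U$, the vector~$\tau z$ is a holomorphic function of~$(\tau^ua,\tau^vb)$, equal to~$c$ at the origin.

\begin{remark}\label{rem:finite}
In any coordinates with~$X=\partial_\tau$ and~$c=(1,0,0)$ we have $Y=(1-\tau+\phi(a,b))\partial_\tau+Z$, where~$Z$ is a vector field in~$(a,b)$ with eigenvalues~$u,v$. Reaching~(\ref{eq:normal}) amounts to linearizing~$Z$ and solving~$(Z+1)\psi=\phi$. At a node, by the Poincar\'e--Dulac theorem, the only obstruction to the first step is the resonant part of~$Z$, which can be nonzero only if one exponent divides the other. The only obstructions to the second step are the linear terms of~$\phi$ in the variables of weight~$-1$. The Painlev\'e test is therefore a finite one.
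\end{remark}

From here until section~\ref{sec:end}, we suppose that~$X$ passes the Painlev\'e test.

\subsection{Models}
The vector field~$\partial_\tau$ is holomorphic on~$\PP^1\times\CC^2$, with a double zero along~$\tau=\infty$. A \emph{model} of~$X$ is a complex threefold~$T$ with a proper action of~$\CC^*$, whose generator we denote by~$R$, and a holomorphic vector field, denoted by~$X$, such that:
\begin{enumerate}
\item[(a)] $M=T/\CC^*$ is a projective surface, and there is an equivariant bimeromorphic map~$T\dashrightarrow\CC^3$ that preserves~$X$ and induces a birational map~$M\dashrightarrow\PP^2$;
\item[(b)] $(T,X)$ is locally isomorphic to~$(\PP^1\times\CC^2,\partial_\tau)$;
\item[(c)] the only $\CC^*$-orbits along which~$X$ is a nonzero multiple of~$R$ are saddles, and near them the map in~(a) is an isomorphism.
\end{enumerate}

By~(b), the orbits of~$X$ extend across its zeros to the leaves of a nonsingular foliation, which we call \emph{trajectories}. On a trajectory, time is a local coordinate with values in~$\PP^1$, defined up to translation. We may thus speak of solutions defined on subsets of~$\PP^1$. The usual flow-box argument shows that a solution defined on a closed disk of~$\PP^1$, or on all of~$\PP^1$, persists and varies holomorphically when its value at a finite time is perturbed.

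We regard~$M$ as an orbifold whose local groups are the stabilizers of the action; these may contain reflections. A curve in~$M$ stands for the reduced divisor that it defines in the orbifold charts. Line bundles, intersection numbers and the Euler characteristics~$\chi$ of curves are taken in the orbifold sense. We write~$\equiv$ for numerical equivalence. Since~$M$ is rational and has quotient singularities, numerically equivalent divisors have linearly equivalent multiples.

Away from the saddles, $R$ is transverse to the trajectories. (Along the zeros of~$X$, this holds because~$R$ is tangent to them.) The trajectories thus project to a foliation~$\FF$ on~$M$, which in the orbifold charts is singular only at the saddles. Over each leaf, $T$ is a flat $\CC^*$-bundle, and each trajectory is an orbifold covering of a leaf. The zeros of~$X$ project to a smooth curve~$\Theta$, possibly empty or disconnected, that is transverse to~$\FF$.

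Let~$K$ and~$N$ be the canonical and normal bundles of~$\FF$, so that~$K_M=K-N$. Let~$L$ be the line bundle whose sections are the homogeneous functions of degree one on~$T$. The vector field~$X$ gives a map~$L^{-1}\to T\FF$ with a double zero along~$\Theta$. Hence
\begin{equation}\label{eq:L}
L=K+2\Theta.
\end{equation}
The local groups act faithfully on the fibers of~$L$, which is isomorphic to~$K$ away from~$\Theta$ and to~$K^{-1}$ along~$\Theta$. Therefore \emph{the local groups act faithfully on~$T\FF$}.

In particular, a curve with a generic local group of order~$\nu>1$ is not invariant. Let~$\Delta$ be the sum of these curves on the underlying normal surface, with coefficients~$1-1/\nu$. On that surface, the canonical class is~$K_M-\Delta$, the canonical class of~$\FF$ is~$K-\Delta$, and the normal class of~$\FF$ is~$N$.

We will use the following standard formulas for an irreducible curve~$C\subset M$. Their proofs~\cite[chapters~2 and~3]{brunella} apply in the orbifold charts.
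\begin{itemize}
\item If~$C$ is not invariant, $(K+C)\cdot C\geq0$, with equality exactly when~$C$ is everywhere transverse to~$\FF$.
\item If~$C$ is invariant, $K\cdot C=-\chi(C^\circ)$, where~$C^\circ$ is the leaf obtained by removing the saddles from~$C$.
\item If~$C$ is a compact leaf, $C^2=0$. By flatness, we also have~$L\cdot C=0$.
\end{itemize}

\subsection{Removing the nodes and the saddles}
Let~$k$ be the number of nodes, and~$\varepsilon_1,\ldots,\varepsilon_k$ their signs. At each node, remove the radial orbit from the neighborhood~(\ref{eq:U}) and add the points with~$(a,b)\neq(0,0)$ and~$\tau=0$ (for a positive node) or~$\tau=\infty$ (for a negative one). This gives a model. Its quotient~$S$ is the blowup of~$\PP^2$ at the nodes with weights~$(|u_i|,|v_i|)$. The exceptional curves~$D_i$ are transverse to~$\FF$, and~$D_i^2=-1/(u_iv_i)$.

Let~$H$ be the pullback of the class of a line. A generic linear form has order~$-\varepsilon_i$ along~$D_i$, and $K_S=-3H+\sum(|u_i+v_i|-1)D_i$. Thus, on~$S$,
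\begin{equation}\label{eq:classes}
L=H-\sum\varepsilon_iD_i,\qquad K=H-\sum D_i,\qquad N=4H-\sum|u_i+v_i|D_i.
\end{equation}
Relations~(\ref{eq:relations}) now read
\begin{equation}\label{eq:index}
K^2=L^2=\sum\frac{1}{u_iv_i},\qquad L\cdot N=\sum\frac{u_i+v_i}{u_iv_i},\qquad N^2=\sum\frac{(u_i+v_i)^2}{u_iv_i},
\end{equation}
where \emph{the sums run over the saddles of the model}.

\begin{lemma}\label{lem:contract}
Consider a model satisfying~(\ref{eq:index}), and an irreducible invariant curve~$C$ with~$K\cdot C<0$. One of the following holds.
\begin{itemize}
\item $\Theta\neq\varnothing$ and all the solutions of~$X$ are rational.
\item $C$ has exactly one branch through a saddle. It can be contracted to give a model with one saddle fewer, which still satisfies~(\ref{eq:index}).
\end{itemize}
In the second case, let~$u$ be the exponent tangent to~$C$ and~$v$ the other one. Then~$C$ is the weighted projective line~$\PP(1,|u|)$. It is contracted to a point whose local group has order~$|v|$ and acts with weights~$(1,|u|)$. The old class~$K$ is the pullback of the new one plus~$C/|v|$.
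\end{lemma}

\begin{proof}
We have~$\chi(C^\circ)>0$. Suppose first that~$C$ contains no saddle. Then $2\Theta\cdot C=-K\cdot C>0$. A trajectory over~$C$ is a sphere, which time identifies with~$\PP^1$. The neighboring solutions are also defined on~$\PP^1$. Hence the solutions of~$X$ issued from an open subset of~$\CC^3$ are rational, of bounded degree. This property is expressed by the vanishing of Hankel determinants in the Taylor coefficients, which are polynomials in the initial condition. It therefore holds for all solutions.

Suppose now that~$C$ contains a saddle. Since~$\chi(C^\circ)>0$, the leaf~$C^\circ$ has one puncture and at most one orbifold point. It is the quotient of~$\CC$ by a group of rotations of some order~$n\geq1$. A trajectory over it is this line~$\CC$. Let~$w$ be its coordinate, so that~$\xi=w^{-n}$ is a coordinate on~$C$ at the saddle.

\emph{First step: time along the trajectory.} Near the saddle, write $z=(c+\xi_1e_1+\xi_2e_2)/\tau$, for a basis~$c,e_1,e_2$. Then~$\tau X=\gamma\,\tau\partial_\tau+Z$, where~$\gamma$ and~$Z$ depend only on~$(\xi_1,\xi_2)$, $\gamma(0)=1$, and~$Z$ has eigenvalues~$u,v$. Along the trajectory, both~$d\tau/\tau$ and~$dt/\tau$ are of the form $(1/u+O(\xi))\,d\xi/\xi$. Thus~$dt/dw$ is the product of~$w^{-n/u-1}$ and a unit at~$w=\infty$.

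It follows that the meromorphic function~$t(w)$ is rational. It is unramified on~$\CC$, so it has degree one, and~$n=|u|$. If~$u<0$, the solution is defined on~$\CC$ and~$tz(t)\to c$ as~$t\to\infty$. If~$u>0$ then, after a translation of time, it is defined on~$\PP^1\setminus\{0\}$ and~$tz(t)\to c$ as~$t\to0$.

\emph{Second step: the saddle is periodic.} The rescaled solutions~$\lambda z(\lambda t)$ take values arbitrarily close to~$c$ at~$t=1$. They are defined in~$T$ on one of the two closed disks bounded by~$|t|=1$, and so are their neighbors. Thus~$\varphi_{2\pi i}$ is the identity on open sets arbitrarily close to~$c$, and hence on a neighborhood of~$c$.

\emph{Third step: a neighborhood of~$C$.} We may now use the coordinates of lemma~\ref{lem:normal}, in which~$C$ is given by~$b=0$. Let~$\zeta=\tau$ if~$u<0$ and~$\zeta=1/\tau$ if~$u>0$. The weights of~$\zeta$ and~$a$ have the same sign, opposite to that of~$b$. For small~$\delta$, let
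\[U'=\{(\zeta,a,b)\in\CC^3:(\zeta,a)\neq(0,0),\ |\zeta|^{|v|}|b|<\epsilon,\ |a|^{|v|}|b|^{|u|}<\delta\}.\]
The points of~$U'$ with~$a=0$ belong to~$U$. Each of the others can be brought to~$a=1$ by the action of~$\CC^*$. The line~$(a,b)=(1,0)$ lies in~$U$ for large~$\zeta$ and, by the first step, the corresponding solution extends to all~$\zeta\in\CC$. By persistence of solutions, the embedding of~$U\cap U'$ in~$T$ extends along the $\zeta$-lines to an equivariant local biholomorphism $U'\to T$ sending~$\partial_\tau$ to~$X$.

This map induces an orbifold covering of~$C$ by~$\{b=0\}/\CC^*=\PP(1,|u|)$. The saddle has a single preimage, so this covering is an isomorphism. Since~$C$ is compact, $U'\to T$ is an embedding once~$\epsilon$ and~$\delta$ are small enough.

\emph{Fourth step: the contraction.} Remove the divisor~$b=0$ from~$U'$ and add the orbit $\{\zeta=a=0,\ b\neq0\}$. On the quotient, this undoes the blowup with weights~$(1,|u|)$ of the origin of the chart~$b=1$, whose group has order~$|v|$. The new surface has rational singularities, and is therefore projective~\cite[theorem~2.3]{artin}. The added orbit is transverse to the $\zeta$-lines, so we get a model without this saddle.

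Finally, from~$U'$ and the adjunction formula,
\[C^2=\frac vu,\qquad L\cdot C=\frac1u,\qquad K\cdot C=-\frac1{|u|},\qquad N\cdot C=\frac{u+v}{u}.\]
Contracting~$C$ subtracts~$(A\cdot C)(B\cdot C)/C^2$ from the product of two classes~$A$ and~$B$. In~(\ref{eq:index}), this removes exactly the terms of our saddle. The last assertion follows from~$K\cdot C/C^2=1/|v|$.
\end{proof}

\subsection{The nonsingular model}

\begin{proposition}\label{prop:model}
Either~$X$ has a negative node and all its solutions are rational, or it has a model without saddles in which~$K$ is nef and
\begin{equation}\label{eq:zero}
K^2=L^2=L\cdot N=N^2=0.
\end{equation}
\end{proposition}

\begin{proof}
Start from~$S$ and apply lemma~\ref{lem:contract} for as long as possible. Unless its first alternative occurs, we reach a model where~$K$ is nonnegative on all invariant curves.

Suppose that~$K\cdot C<0$ for a curve~$C$ that is not invariant. Then~$C^2>0$, so~$C$ is nef, and neither~$K$ nor~$K-\Delta$ is pseudoeffective. By Miyaoka's theorem, a reduced foliation on a projective surface whose canonical class is not pseudoeffective is a fibration by rational curves~\cite[chapter~7]{brunella}. Apply it on a resolution of~$M$. Since saddles are not dicritical, $\FF$ is a fibration on~$M$ itself, with rational fibers.

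For a general fiber~$F$ we have~$K\cdot F=-2\Theta\cdot F\leq0$. Hence~$K$ is orthogonal to all the components of all the fibers, and is numerically a multiple of~$F$. So~$K^2=0$ and, by~(\ref{eq:index}), there are no saddles. Lemma~\ref{lem:appendix} gives~$K\equiv0$, a contradiction.

Thus~$K$ is nef and~$K^2\geq0$. All the terms of the first sum in~(\ref{eq:index}) are negative. No saddle is left, and~(\ref{eq:zero}) follows.
\end{proof}

From now on, $T$ and~$M$ denote this last model. We have a morphism~$\beta\colon S\to M$ contracting~$7-k$ invariant curves~$C_j$, all of them strict transforms of plane curves. Let~$\Theta_i=\beta(D_i)$. The components of~$\Theta$ are the~$\Theta_i$ of the negative nodes, and those of~$\Delta$ are among the~$\Theta_i$.

\begin{lemma}\label{lem:degree}
The following hold.
\begin{enumerate}
\item[(i)] $k\geq4$, and the topological Euler characteristic of~$M$ is~$2k-4$.
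\item[(ii)] $H\cdot\beta^*K\leq1$, with strict inequality if~$k<7$.
\item[(iii)] For~$q>0$, a nonzero section of~$qK$ gives a homogeneous polynomial of degree~$q$ vanishing on all the~$C_j$. In particular, $q\geq7-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Picard number of~$M$ is~$1+k-(7-k)=2k-6$, which gives~(i). By~(\ref{eq:classes}) and lemma~\ref{lem:contract}, $H-\sum D_i=\beta^*K+\sum\alpha_jC_j$ with all~$\alpha_j>0$. Intersecting with~$H$ gives~(ii), and pulling sections back gives~(iii).
\end{proof}

We will consider three cases: $L\equiv0$; $K\cdot\Theta>0$; and~$L\not\equiv0$ with~$K\cdot\Theta=0$.

\subsection{Compact level surfaces}\label{sec:compact}
Suppose that~$L\equiv0$. Since~$K$ is nef, (\ref{eq:L}) gives $\Theta=\varnothing$ and~$K=L$. Let~$d$ be the least positive degree of a nowhere vanishing homogeneous function~$g$ on~$T$. The surface~$V=\{g=1\}\subset T$ is smooth. Its quotient by the group~$\mu_d$ of $d$th roots of unity is~$M$, so it is projective. It is connected, by the minimality of~$d$.

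If~$d=1$, $M$ would be a smooth rational surface with a nowhere vanishing vector field, which is impossible. So~$d>1$. The function~$X(g)/g$ is constant on~$V$ and homogeneous of degree one, and the action of~$\mu_d$ forces it to vanish. Thus~$g$ is a first integral, and~$X$ restricts to a vector field without zeros on~$V$.

By lemma~\ref{lem:degree}, $g$ is a polynomial vanishing on the~$C_j$. As a first integral of positive degree, it also vanishes on the radial orbits. The level set~$\{g=1\}\subset\CC^3$ is therefore untouched by our modifications, and is a Zariski-open subset of~$V$.

Let~$G$ be the Zariski closure of the flow of~$X$ in~$\operatorname{Aut}^0(V)$. It is a connected commutative algebraic group. By Chevalley's theorem, it is an extension of an Abelian variety~$G/G_0$ by a connected linear group~$G_0$. By Borel's fixed-point theorem, $G\neq G_0$. The stabilizer of a point is linear, since it acts faithfully on jets. Thus every orbit maps onto an Abelian variety isogenous to~$G/G_0$.

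If the orbits of~$G$ are curves, they are elliptic, $G_0$ acts trivially, and~$G$ is an elliptic curve. Otherwise~$G$ has an open orbit, on which it acts freely. It is then an Abelian surface, or an extension of an elliptic curve by~$\CC$ or~$\CC^*$.

The group~$\mu_d$ normalizes~$G$. It acts through a faithful character on the image of~$X$ in the Lie algebra of~$G/G_0$, and this image is nonzero. Considering the action on the lattice of~$G/G_0$, we obtain
\begin{equation}\label{eq:cyclo}
[\mathbb{Q}(e^{2\pi i/d}):\mathbb{Q}]\leq2\dim G/G_0\leq4.
\end{equation}
Hence~$d\leq12$, and we are in case~(2) of theorem~\ref{thm:class}.

\subsection{A transverse fibration}\label{sec:fibration}

\begin{proposition}\label{prop:fibration}
If~$L\not\equiv0$, there is a fibration~$\pi\colon M\to\PP^1$ whose general fiber~$F$ is transverse to~$\FF$, and such that~$K\equiv\kappa F$ with~$\kappa\geq0$. Every fiber is irreducible, and is either a leaf or everywhere transverse to~$\FF$. If~$K\cdot\Theta=0$, then~$\Theta$ is a union of fibers.
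\end{proposition}

\begin{proof}
Let us first show that~$K\cdot N\geq0$. By~(\ref{eq:zero}) and the Hodge index theorem, $N\equiv\lambda L$ for some~$\lambda$, so~$K\cdot N=2\lambda K\cdot\Theta$. Suppose that~$K\cdot\Theta>0$. The class~$K+\Theta$ is orthogonal to the components of~$\Theta$. It is thus nef, with square~$K\cdot\Theta>0$, and~$L$ is big. If~$\lambda<0$, the conormal sheaf of~$\FF$ would be big. But, by the Bogomolov--Sommese theorem, a rank-one subsheaf of the sheaf of reflexive one-forms on a projective surface with quotient singularities has Kodaira dimension at most one~\cite[theorem~7.2]{GKKP}. So~$K\cdot N\geq0$.

Let~$A=K$ if~$K\not\equiv0$, and~$A=\Theta$ otherwise. In the second case~$\Theta\neq\varnothing$, and its components have square zero. In both cases~$A$ is nef, $A\not\equiv0$ and~$A^2=0$. Say that an irreducible curve~$C$ is \emph{vertical} if~$A\cdot C=0$. Such a curve satisfies~$K\cdot C=0$, and hence~$C^2\geq0$, whether or not it is invariant. By the Hodge index theorem, $C^2=0$ and~$C$ is numerically proportional to~$A$. In particular, it is either a leaf or everywhere transverse to~$\FF$.

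We claim that there are two different vertical curves. Let~$q$ be large and divisible. If~$K\equiv0$, a trivialization of~$qK$ is a function~$g$ on~$T$ with divisor~$2q\Theta$. Then $X(g)/g$ is a holomorphic section of~$L\equiv2\Theta$ that vanishes to order exactly one along~$\Theta$. It has some further zeros, and these are vertical.

If~$K\not\equiv0$, then~$h^2(qK)=0$, and the Riemann--Roch theorem on the underlying rational surface gives
\begin{equation}\label{eq:RR}
h^0(qK)\geq1+\tfrac q2\,K\cdot(N+\Delta)\geq1.
\end{equation}
The divisor of a nonzero section~$g$ of~$qK$ is nonzero and vertical. Suppose that there is only one vertical curve~$C$. Then this divisor is~$\nu C$ with~$\nu>0$, and~$h^0(qK)=1$.

Assume that~$C$ is transverse to~$\FF$. Along the leaves, take the Schwarzian derivative of a primitive of~$g^{1/q}$ with respect to time. This is a well-defined section of~$2K$, holomorphic away from~$C$. Along~$C$ it has a double pole, with leading coefficient $\frac12(1-(1+\nu/q)^2)\neq0$. Its divisor of zeros is equivalent to~$2K+2C$, and gives a second vertical curve, a contradiction.

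Assume that~$C$ is a leaf. By~(\ref{eq:RR}), the components of~$\Delta$ are vertical. They are not invariant, so~$\Delta=0$. On the minimal resolution of~$M$, the foliation is then reduced, and the pullback of~$K$ is the positive part of its canonical class~\cite[chapter~8]{brunella}. Its Kodaira dimension is zero and its numerical Kodaira dimension is one. This contradicts McQuillan's theorem that the vanishing of the first implies that of the second (see~\cite{mcquillan} and~\cite[chapter~9, section~1]{brunella}). The claim is proved.

Two vertical curves are disjoint and have linearly equivalent multiples. They give a fibration with connected fibers, whose base is~$\PP^1$ because~$M$ is rational. The components of the fibers have square zero, so the fibers are irreducible. If~$K\cdot\Theta=0$, the components of~$\Theta$ are vertical. Lastly, if the general fiber were a leaf, lemma~\ref{lem:appendix} would give~$L\equiv0$.
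\end{proof}

For~$p\in\PP^1$, write~$\pi^*p=n_pF_p$. In the orbifold charts, $F_p$ is smooth and~$\pi=\sigma^{n_p}$, with~$\sigma$ a coordinate. After base change and normalization we get a proper submersion over the $\sigma$-disk. It has no orbifold points. Indeed, an element of a local group that preserves~$\sigma$ fixes a curve meeting the general fiber, and acts trivially on~$T\FF$ along it. A neighborhood of~$F_p$ is thus the quotient by~$\mu_{n_p}$ of a smooth family of curves. If~$F_p$ is not invariant, this family is a product and~$\FF$ is horizontal.

Let~$l_p$ be the order along~$F_p$ of the restriction of~$d\sigma$ to~$T\FF$. It is positive exactly when~$F_p$ is invariant. The differential of a coordinate on~$\PP^1$ gives a meromorphic section of~$K$, whence
\begin{equation}\label{eq:kappa}
\kappa=-2+\sum_p\kappa_p,\qquad \kappa_p=1+\frac{l_p-1}{n_p}\geq0.
\end{equation}
Let~$B$ be~$\PP^1$ with the orbifold structure given by the~$n_p$. If no fiber is invariant, then~$K=\pi^*K_B$.

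\subsection{Halphen's vector fields}\label{sec:halphen}
Suppose that~$K\cdot\Theta>0$. Then~$\kappa>0$ and $L\cdot F=2\Theta\cdot F>0$, so no fiber is a leaf. Hence~$B=\HH/\Gamma$ is a compact hyperbolic orbifold, and~$M=(\HH\times F)/\Gamma$ with its horizontal foliation.

On each leaf~$\HH\times\{w\}$, time is a local biholomorphism to~$\PP^1$, defined up to affine maps. Its Schwarzian derivative is holomorphic on~$\HH\times F$, and is thus independent of~$w$. It defines a projective structure on~$B$, with developing map~$\mathcal{D}\colon\HH\to\PP^1$. On the leaf of~$w$, time is a M\"obius function of~$\mathcal{D}$, with its pole at some~$\psi(w)\in\PP^1$. The map~$\psi\colon F\to\PP^1$ is holomorphic, and equivariant with respect to the holonomy of~$\mathcal{D}$. It is not constant, since~$\Theta=\{\mathcal{D}=\psi\}$ meets the general fiber.

The holonomy has no finite orbit. Otherwise we could suppose that it fixes~$\infty$ on a finite cover of~$B$ of genus at least two. There, $d\mathcal{D}$ would be a meromorphic one-form without zeros, with values in a flat line bundle. This is impossible, as the canonical bundle has positive degree. The critical values of~$\psi$ form a finite invariant set, so there are none, and~$\psi$ is an isomorphism.

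All the fibers of~$\pi$ are therefore spheres, and lemma~\ref{lem:degree}(i) gives~$k=4$. By lemma~\ref{lem:degree}(iii), $2K$ has no nonzero sections, so~$B$ has no nonzero holomorphic quadratic differentials. It follows that~$B$ has exactly three orbifold points, and that its only projective structure is the Fuchsian one. Thus~$\Gamma$ is a triangle group, and we may take for~$\mathcal{D}$ the inclusion~$\HH\subset\PP^1$.

Away from~$\Theta$, a point of~$T$ is the $\Gamma$-class of a nonzero tangent vector to~$\HH$ together with a second point~$w\in\PP^1$. Equivalently, it is the class of the M\"obius map~$\gamma$ for which~$\gamma'(0)$ is this vector and~$\gamma(\infty)=w$. The flow of~$X$ is~$\gamma\mapsto\gamma(\cdot+t)$. The functions~$\pi$, $X(\pi)$ and~$X(X(\pi))$ are rational on~$\CC^3$. They form the two-jet of~$J\circ\gamma$ at~$0$, which generically determines the class of~$\gamma$. They give the birational equivalence of case~(4) of theorem~\ref{thm:class}.

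\subsection{Elliptic fibrations}\label{sec:elliptic}
Suppose that~$L\not\equiv0$ and~$K\cdot\Theta=0$. Now~$L$ is numerically a positive multiple of~$F$, and~$K$ and~$N$ are multiples of~$F$. By adjunction, $F$ has genus one. The foliation identifies all the general fibers with one elliptic curve~$E$.

There is an invariant fiber. To see this, take a section~$g$ of a multiple of~$L$ that vanishes only along one general fiber. The restriction of~$dg/g$ to the trajectories is a section of~$K$ with a simple pole along this fiber and no other pole. If~$K$ were~$\pi^*K_B$, it would give a one-form on~$\PP^1$ with a single simple pole.

The smooth family over the $\sigma$-disk at~$p$ has constant modulus, so it is a product. With~$\theta$ the flat coordinate on~$E$, the foliation is~$d\theta=\phi(\sigma)\,d\sigma$, where~$\phi$ has a pole of order~$l_p$ (and is holomorphic if~$l_p=0$). The group~$\mu_{n_p}$ is generated by a map
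\[(\sigma,\theta)\mapsto(e^{2\pi i/n_p}\sigma,\ \alpha_p\theta+\eta(\sigma)).\]
The order~$o_p$ of the local monodromy~$\alpha_p$ belongs to~$\{1,2,3,4,6\}$ and divides~$n_p$. We have~$\prod_p\alpha_p=1$. If~$l_p>0$, the invariance of the leading term of~$\phi\,d\sigma$ gives $\alpha_p=e^{2\pi i(1-l_p)/n_p}$. Consequently:
\begin{itemize}
\item if~$F_p$ is not invariant, $\kappa_p=1-1/n_p\geq1-1/o_p$;
\item if~$F_p$ is invariant, $\kappa_p\geq1$, and the denominator of~$\kappa_p$ is exactly~$o_p$.
\end{itemize}
Say that~$F_p$ is \emph{special} if~$o_p>1$, and let~$r$ be the number of special fibers. These are topological spheres, and the other fibers are tori. By lemma~\ref{lem:degree}(i), $r=k-2\geq2$.

\begin{lemma}
One of the curves~$\Theta_i$ is a fiber.
\end{lemma}

\begin{proof}
Suppose not. Then~$\Theta=\varnothing$, so~$\kappa>0$. The general fiber comes from a plane curve of genus one, so~$H\cdot\beta^*F\geq3$. By lemma~\ref{lem:degree}(ii), $\kappa\leq1/3$, with strict inequality if~$r\leq4$. Fix an invariant fiber.

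If there are three special fibers other than this one, then (\ref{eq:kappa}) gives $\kappa\geq-2+1+3/2$, which is too large. If~$r=3$ and the chosen fiber is special, the other two cannot both have monodromy~$-1$. Then
\[\kappa\geq-2+\tfrac76+\tfrac12+\tfrac23=\tfrac13,\]
which is again too large. So~$r=2$, and the two special fibers have the same order~$o_p=n$.

At a special fiber that is not invariant, we may take~$\FF$ horizontal and~$\eta$ constant. The $n$th power of the generator then fixes the fiber pointwise. Since the fiber is none of the~$\Theta_i$, we get~$n_p=n$. Hence both special fibers, invariant or not, have $\kappa_p\in\ZZ\pm1/n$.

Let~$\kappa'$ be~$-2$ plus the sum of~$\kappa_p$ over the fibers that are special or invariant. If the chosen fiber is special, this sum is at least~$(1+1/n)+(1-1/n)$. If it is not, the sum is at least~$1+2(1-1/n)$. Thus~$\kappa'\geq0$. Moreover, $\kappa'\in\ZZ+\{0,\pm2/n\}$, so either~$\kappa'=0$ or~$\kappa'\geq1/3$. Each remaining fiber contributes~$0$ or at least~$1/2$. This is incompatible with~$0<\kappa<1/3$.
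\end{proof}

Say that~$\Theta_k$ is a fiber, and let~$\varepsilon=\varepsilon_k$. There is a section~$g$ of some~$qL$, $q>0$, with divisor~$\nu\Theta_k$, $\nu>0$. As a rational function on~$\CC^3$, $g$ has its zeros and poles on the invariant cones over the~$C_j$. Therefore
\begin{equation}\label{eq:x}
x=\frac{\varepsilon}{\nu}\,\frac{X(g)}{g}
\end{equation}
is a linear form. In the coordinates~(\ref{eq:normal}) at the $i$th node, $\tau x$ takes the value~$x(c_i)$ on~$D_i$, while~$\tau X(g)/g$ takes the value~$\varepsilon_i\operatorname{ord}_{D_i}g$. Thus~$x(c_k)=1$, and~$x(c_i)=0$ for~$i<k$.

The quadratic form~$X(x)$ vanishes on at least three lines of the plane~$x=0$, so this plane is invariant. It contains exactly three radial orbits, whence~$k=4$ and~$r=2$. No other~$\Theta_i$ is a fiber, for we would then have two independent linear forms vanishing on two radial orbits. In particular, the first three nodes are positive. Taking their exponents~$u_i$ tangent to the plane, we have
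\begin{equation}\label{eq:line}
\sum_{i=1}^3\frac1{u_i}=1,\qquad \sum_{i=1}^3\frac{v_i}{u_i}=1
\end{equation}
by~\cite[(1.5) and~(1.6)]{GRa}. Hence~$v_1=v_2=v_3=1$. The linear form~$X(x)/x$ takes the value~$v_i-1=0$ at~$c_1,c_2,c_3$, and the value~$-1$ at~$c_4$. We conclude that
\[X(x)=-x^2.\]
So~$t=1/x$ satisfies~$X(t)=1$.

The line~$\ell=\{x=0\}$ contains no saddle, so it is disjoint in~$S$ from the~$C_j$. Since~$L\cdot F=0$, the divisor of~$x$ on~$M$ is~$\ell-\varepsilon\Theta_4$, and~$\ell$ is a fiber. Choose the coordinate~$s$ on~$\PP^1$ so that~$\Theta_4=F_0$ and~$\ell=F_\infty$. The function~$g/x^q$ is a constant multiple of a nonzero power of~$s$. By~(\ref{eq:x}), $X(s)/s$ is then a constant multiple of~$x$. Evaluating along~$\Theta_4$, we find
\begin{equation}\label{eq:s}
X(s)=\varepsilon n_0\,xs.
\end{equation}
This shows that~$\kappa_p=0$ for~$p\neq0,\infty$, and that~$l_\infty=2$. The special fibers are thus~$F_0$ and~$F_\infty$, and their monodromies have order~$n=n_\infty$. The curve~$\ell=E/\mu_n$ has three orbifold points, of orders~$u_1,u_2,u_3$. So~$n\in\{3,4,6\}$.

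Make the base change~$y^n=s$. At~$0$, the subgroup of~$\mu_{n_0}$ of index~$n$ acts trivially on~$E$. The underlying surface that we obtain is therefore a projective elliptic bundle over~$\PP^1$, and hence a product~\cite[section~V.5]{BHPV}. Its foliation is~$d\theta=\phi(y)\,dy$, where the only pole of~$\phi\,dy$ is a double one at infinity. Rescaling~$y$, we may suppose that~$d\theta=dy$. After a translation of~$\theta$, $\mu_n$ acts by multiplying~$y$ and~$\theta$ by the same root of unity. By~(\ref{eq:s}), $X$ is birationally equivalent to
\begin{equation}\label{eq:turbulent}
\partial_t+\frac{my}{t}(\partial_y+\partial_\theta)\quad\text{on}\quad \CC\times(\CC\times E)/\mu_n,\qquad m=\frac{\varepsilon n_0}{n}\in\ZZ\setminus\{0\}.
\end{equation}
Since~$\kappa=1/n-1/n_0$, the value~$m=1$ would give~$L\equiv0$. So~$m\neq1$.

The curve~$h_n=1$ compactifies to an elliptic curve with an automorphism of order~$n$, that is, to~$E$. By homogeneity, $Q_n$ is birationally equivalent to~$\lambda\partial_\theta$ on~$(\CC_\lambda\times E)/\mu_n$. Applying this to~$w/(mt^{m-1})$ and setting~$y=\lambda t^m$ transforms~(\ref{eq:power}) into~(\ref{eq:turbulent}). We are in case~(3) of theorem~\ref{thm:class}.

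\subsection{Proof of theorems \ref{thm:test} and \ref{thm:class}}\label{sec:end}
By section~\ref{sec:radial}, a semicomplete vector field passes the Painlev\'e test. By proposition~\ref{prop:model} and sections~\ref{sec:compact}--\ref{sec:elliptic}, a vector field that passes the test satisfies one of (1)--(4). It remains to see that each of these implies semicompleteness.

In cases~(1), (2) and~(3), the general solution is meromorphic on the complement of at most one point of~$\CC$. In case~(4), it is meromorphic on a disk of~$\PP^1$. It cannot be continued beyond this disk, because~$J\circ\gamma$, which is a rational function of it, cannot. In all cases, the solutions issued from a dense set of initial conditions are single-valued. If some solution failed to come back to its initial value along a loop, so would all its neighbors. Hence~$X$ is semicomplete. \qed

\begin{proof}[Proof of corollary~\ref{cor:integrals}]
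In case~(1), translate time so that the poles of the general solution add up to zero. Its coefficients are then rational first integrals, not all of them constant. In case~(2) we have~$g$, and in case~(3) we have~$h_n(w)x^{n(m-1)}$. This proves the first assertion.

If there is no negative node, we are either in section~\ref{sec:compact}, or in section~\ref{sec:elliptic} with~$\varepsilon=1$. In the second situation~$m\geq2$, so the general solution is meromorphic on~$\CC$. Moreover, by~(\ref{eq:x}) and lemma~\ref{lem:degree}(iii), $gx^\nu$ is a polynomial first integral.
\end{proof}

\subsection{A case study}
Let us follow the construction for the system~(\ref{eq:power}) with $Q_3=(w_1(w_1-2w_2),\,w_2(w_2-2w_1))$. There are three nodes with exponents~$(3,1)$ on the line~$x=0$, and one with exponents~$(m,m)$ at~$w=0$. Each of the three invariant lines of~$h_3=w_1w_2(w_1-w_2)=0$ carries a saddle, with exponent~$-m$ along the line and~$3m$ across it.

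On~$S$ we have~$K^2=-1/m^2$, and each of these lines has self-intersection~$-3$ and~$K\cdot C=-1/|m|$. Contracting one of them raises~$K^2$ by~$1/(3m^2)$ and creates a point with a local group of order~$3|m|$. After the three contractions, $K^2=0$ and the foliation is nonsingular. The fibration of proposition~\ref{prop:fibration} is the pencil of cubics~$s=h_3(w)/x^3$, and~$X(s)=3m\,xs$, in agreement with~(\ref{eq:s}).

\section{An application to the equations of the seventh family}\label{sec:application}

We now prove theorem~\ref{thm:seventh}. We use two facts from~\cite[table~1 and section~4.1]{GRa}. First, the exponents of the vector fields in question are nonzero integers, and those of their nodes are among $(1,2)$, $(1,3)$, $(1,4)$, $(2,3)$, $(2,5)$ and~$(3,4)$. Second, each of these vector fields has a homogeneous polynomial first integral.

\begin{lemma}\label{lem:nolog}
If~$X$ has a nonconstant homogeneous polynomial first integral, then~$Y$ is linearizable at every node with exponents~$(1,v)$.
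\end{lemma}

\begin{proof}
Otherwise, by remark~\ref{rem:finite}, we may suppose that $Z=a\,\partial_a+(vb+a^v)\partial_b$. A first integral~$g$ of degree~$d$ is a function of~$(a,b)$ with~$Z(g)=d\cdot g$, and is therefore a constant multiple of~$a^d$. The plane curve~$g=0$ then has degree~$d$ and a point of multiplicity~$d$ with a single branch. So~$g$ is a power of a linear form. In suitable coordinates one of the~$P_i$ vanishes identically, and the other two have a common zero in~$\PP^2$. This contradicts the hypothesis that the singularity is isolated.
\end{proof}

By lemma~\ref{lem:nolog} and remark~\ref{rem:finite}, the vector fields of all ten sets of data pass the Painlev\'e test. By theorem~\ref{thm:test}, they are semicomplete.

\begin{table}[ht]
\begin{tabular}{r|l|l}
\# & Nodes & Saddles\\ \hline
8 & $(1,2)$, $(1,4)$, $(2,3)$, $(2,3)$ & $(-3,8)$, $(-3,11)$, $(-11,8)$\\
9 & $(1,2)$, $(1,4)$, $(2,3)$, $(2,3)$ & $(-7,12)$, $(-2,9)$, $(-9,7)$\\
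10 & $(1,2)$, $(1,4)$, $(2,3)$, $(2,3)$ & $(-19,12)$, $(-7,19)$, $(-2,7)$
\end{tabular}
\caption{The three sets of exponents left open in~\cite{GRa}.}\label{tab:open}
\end{table}

\subsection{Identifying the level surfaces}
Consider the data of table~\ref{tab:open}. There is no negative node, and there are only two nodes with an exponent equal to~$1$, whereas section~\ref{sec:elliptic} requires three. We are therefore in the situation of section~\ref{sec:compact}.

Since~$L=K$, every contracted curve is tangent to the negative exponent of its saddle. By lemma~\ref{lem:contract}, the first saddle in each row creates a point with a local group of order~$v=8$ or~$v=12$. This point could lie on a curve contracted later only if some saddle had the exponent~$-v$, and none has. So the point survives in~$M$. It follows that~$v$ divides~$d$, and hence that~$d=v$.

By~(\ref{eq:cyclo}), $V$ is an Abelian surface. A generator~$\mu$ of~$\mu_d$ has a fixed point on it, which we take as the origin. For some primitive $d$th root of unity~$\lambda$, its eigenvalues are~$(\lambda,\lambda^3)$ for data~8, and~$(\lambda,\lambda^7)$ for data~9 and~10.

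In the first case, the endomorphism~$\mu+\mu^3$ is the scalar~$\pm\sqrt{-2}$. In the other two, $\mu^4$ is the scalar~$e^{\pm2\pi i/3}$. The rings~$\ZZ[\sqrt{-2}]$ and~$\ZZ[e^{2\pi i/3}]$ are principal, so the lattice of~$V$ is a free module of rank two over the corresponding ring. Thus~$V\simeq E\times E$, with~$E$ as in the statement. This proves theorem~\ref{thm:seventh}. For data~9 and~10, the surface and the eigenvalues are those predicted in~\cite[section~4.1]{GRa}.

\appendix

\section{Fibrations by Euclidean orbifolds}

The following lemma is an orbifold version of the triviality of a power of the relative canonical bundle of an elliptic fibration without singular fibers.

\begin{lemma}\label{lem:appendix}
In a model without saddles, suppose that~$\FF$ is a fibration whose general fiber~$F$ satisfies~$K\cdot F=0$. Then~$\Theta=\varnothing$ and~$L=K\equiv0$.
\end{lemma}

\begin{proof}
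We have~$2\Theta\cdot F=L\cdot F-K\cdot F=0$. Since~$\Theta$ is transverse to~$\FF$, it is empty.

Every component of a fiber is a compact leaf, so it has square zero and is the support of the whole fiber. All the leaves are thus orbifolds with~$\chi=0$. Such an orbifold is the quotient of~$\CC$ by a crystallographic group with some lattice of translations~$\Lambda$. It carries the nowhere vanishing differential
\[\bigl(g_2(\Lambda)^3-27g_3(\Lambda)^2\bigr)\,d\theta^{12},\]
which does not depend on the choice of the affine coordinate~$\theta$.

Every leaf has finite holonomy, as it is a fiber. By Reeb's stability theorem, it has a neighborhood that is the quotient, by the holonomy group, of a proper submersion of orbifolds over a disk, whose general fiber maps isomorphically onto a leaf. The above differentials vary holomorphically over this disk. Hence those of the general leaves extend to a nowhere vanishing section of~$12K$.
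\end{proof}

\end{document}
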